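# Three-dimensional plasma–vacuum interfaces with the full Maxwell equations: nonlinear existence on the whole stability domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence and uniqueness of smooth solutions to the three-dimensional free boundary problem for a compressible ideal plasma, Newtonian or relativistic, bordering a vacuum governed by the full Maxwell equations. The interface need not be a graph, its speed may change sign, and the electric field need not be small. The stability hypothesis is an explicit inequality $\mathfrak S>0$. It is sharp: it describes exactly the interior of the set of planar interfaces without growing normal modes.

## 1. Introduction

### 1.1. The problem

The speed of light is $1$. A smooth closed surface $\Gamma(t)$ divides a flat torus $\mathbb T^3$ into a plasma region $\Omega^+(t)$ and a vacuum region $\Omega^-(t)$. Its unit normal $n$ points into the vacuum. In the plasma,

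$$
\begin{gathered}
\partial_t\hat\rho+\operatorname{div}(\hat\rho v)=0,\quad \partial_tS+v\cdot\nabla S=0,\quad \partial_tH=\operatorname{curl}(v\times H),\quad \operatorname{div}H=0,\\
\partial_t\mathbf m+\sum_j\partial_j(v_j\mathbf m-H_j\mathbf t)+\nabla q=0,\qquad q=p+\tfrac12\,\mathbf t\cdot H .
\end{gathered}\tag{1}
$$

The energy density $\mathfrak e(\rho,S)$ is a given smooth function, $p=\rho\mathfrak e_\rho-\mathfrak e$, and $c_s^2=\rho p_\rho/\mu$. With $\gamma_v=(1-|v|^2)^{-1/2}$, the two models are:

- **(N), Newtonian MHD:** $\mu=\hat\rho=\rho$, $\ \mathbf m=\rho v$, $\ \mathbf t=H$.
- **(R), relativistic MHD:** $\mu=\mathfrak e+p$, $\ \hat\rho=\gamma_v\rho$, $\ \mathbf m=\mu\gamma_v^2v+H\times(v\times H)$, $\ \mathbf t=\gamma_v^{-2}H+(v\cdot H)v$.

In the vacuum,

$$
\partial_t\mathcal H+\operatorname{curl}E=0,\qquad \partial_tE-\operatorname{curl}\mathcal H=0,\qquad \operatorname{div}\mathcal H=\operatorname{div}E=0.\tag{2}
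$$

The interface moves with normal speed $v\cdot n$, and on it

$$
H\cdot n=\mathcal H\cdot n=0,\qquad n\times(E+v\times\mathcal H)=0,\qquad q=q^-:=\tfrac12(|\mathcal H|^2-|E|^2).\tag{3}
$$

We always assume:

**(A)** $\rho,\mu,c_s^2>0$ up to the boundary, and $|v|,c_s<1$ in case (R). On the interface $p>0$, and in case (N) also $|v|+c_s<1/4$ there.

### 1.2. Previous results

When the displacement current is neglected, Secchi and Trakhinin [ST] proved nonlinear existence under the condition $H\times\mathcal H\ne0$. With the full system (2), the known three-dimensional results are linear.

- Trakhinin [T12] proved an a priori estimate for the linearization of (R) when the electric field is small.
- Mandrik and Trakhinin [MT] and Catania, D'Abbicco and Secchi [CDS] did the same for (N). The paper [MT] also treats linear solvability for an expanding plasma and shows that a large electric field causes violent instability. It regards the determination of the whole stability domain as out of reach, even numerically.
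- Trakhinin [T20] found the instability threshold for an incompressible plasma in the nonrelativistic limit. See [MSTT] for linear estimates in the incompressible model.
- Secchi, Trakhinin and Wang [STW] obtained linear estimates for (R) under an explicit sufficient condition. They proved nonlinear existence in two dimensions, where the normal electric field is absent, and state three-dimensional existence as an open problem.

We solve the existence problem and determine the stability domain, for both models.

### 1.3. Results

An *interface state* is a set of values $(n,\rho,S,v,H,\mathcal H,E)$ satisfying (3) and (A). For $\lambda\in\mathbb R$ and $k\perp n$ put

$$
V=v+\lambda H,\quad \gamma=(1-|V|^2)^{-1/2},\quad \iota=1-(v\cdot n)^2,\quad m=\sqrt{\iota|k|^2-(V\cdot k)^2},\quad \beta=\mathbf t\cdot H,
$$

and define:

| | $\nu$ | $\hat c^2$ | $\ell_0$ | $\iota_0$ |
|---|---|---|---|---|
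| (N) | $\lambda^2$ | $c_s^2$ | $\lvert k\rvert$ | $1$ |
| (R) | $\lambda^2\gamma^2\gamma_v^2$ | $c_s^2/(1-c_s^2)$ | $\gamma^2m$ | $\gamma^2\iota$ |

Let $\nu_*=\hat c^2/(\beta+\mu\hat c^2)$. The set $\mathcal I=\{\lambda:0\le\nu<\nu_*\}$ is a bounded open interval containing $0$, and $|V|<1$ on $\bar{\mathcal I}$. For $\lambda\in\mathcal I$ and $|k|=1$ define $\Delta(\lambda,k)=\Delta^++\Delta^-$ by

$$
\Delta^+=\frac{(1-\mu\nu)(H\cdot k)^2}{\sqrt{\ell_0^2+\iota_0M(H\cdot k)^2}},\qquad M=\frac{\mu\nu^2}{\hat c^2(1-\nu/\nu_*)},
$$

$$
\Delta^-=m(\mathcal H\cdot k)^2-\frac{\big(E\cdot n+(V\cdot k)\,\mathcal H\cdot(n\times k)\big)^2}{m}.
$$

These functions are even in $k$, and we extend them to be homogeneous of degree one. They extend continuously to $\bar{\mathcal I}$, with $\Delta^+=0$ at the endpoints. Set

$$
\mathfrak S=\min_{k\perp n,\ |k|=1}\ \max_{\lambda\in\bar{\mathcal I}}\ \Delta(\lambda,k).
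$$

Smooth initial data are *compatible* if they are the initial values of a smooth moving interface and smooth fields that satisfy all the equations and interface conditions to infinite order at $t=0$. This is the usual necessary condition for a smooth solution.

**Theorem 1.** *In either model, let the initial data be smooth up to $\Gamma(0)$ from each side, compatible, and satisfy (A). Suppose that $\mathfrak S>0$ at every point of $\Gamma(0)$. Then the free boundary problem (1)–(3) has a unique smooth solution on some interval $[0,T]$, $T>0$.*

Each interface state defines a piecewise constant solution with a planar interface. A *growing mode* is a nonzero solution of the linearization about it of the form $e^{\tau t+ik\cdot x}U(x\cdot n-t\,v\cdot n)$, together with the corresponding displacement of the interface. Here $\operatorname{Re}\tau>0$, $k\perp n$ is real and nonzero, and $U$ and its derivatives decay exponentially. By scaling, a growing mode makes the linearized problem ill-posed in the sense of Hadamard.

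**Theorem 2.** *Consider interface states with $H\ne0$, in either model.*

*(a) If $\mathfrak S>0$, there is no growing mode.*

*(b) If $\mathfrak S<0$, there is a growing mode.*

*(c) Every state with $\mathfrak S=0$ is a limit of states with $\mathfrak S<0$.*

*The set $\{\mathfrak S>0\}$ is open, and hence is exactly the interior of the set of states without growing modes.*

Taking $k\perp H$ shows that $\mathfrak S>0$ forces $H\times\mathcal H\neq0$. We make no existence claim when $\mathfrak S=0$.

The system of [MT], with light speed $1/\varepsilon$, becomes (N) after the scaling $(v,c_s,\rho)\to(\varepsilon v,\varepsilon c_s,\varepsilon^{-2}\rho)$. With $\lambda\to\varepsilon\lambda$ this leaves $\Delta^+$ unchanged, and $\Delta^+$ is largest at $\lambda=0$. Hence

$$
\lim_{\varepsilon\to0}\mathfrak S=\min_{k\perp n,\,|k|=1}\big[(H\cdot k)^2+(\mathcal H\cdot k)^2\big]-(E\cdot n)^2 .
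$$

This is the incompressible threshold of [T20]. For the perpendicular fields studied numerically in [MT], it gives $(E\cdot n)^2<\min(|H|^2,|\mathcal H|^2)$.

### 1.4. Method

We use the Lagrangian form of MHD [N] and the energy principle [BFKK, FR]. The linearized plasma and vacuum are treated as one second-order system, and $\Delta$ is the boundary symbol of its potential energy.

To reach the whole stability domain we let the labels slide along the magnetic field lines at rate $\lambda$. This is a Lagrangian counterpart of Trakhinin's secondary symmetrization for current-vortex sheets [T05]. A minimax argument shows that one $\lambda$ serves all wave directions.

We also use Maxwell's equations in moving coordinates (compare [CDS]), Alinhac's good unknown [A], Chen's anisotropic counting of derivatives [C], and a Nash–Moser scheme in the style of [SR].

We use the following standard facts on smooth bounded domains.

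- **(F1)** [Ta] Let $\mathfrak m$ be a smooth positive definite matrix, identified with its quadratic form. The conormal Dirichlet-to-Neumann map $\Lambda_{\mathfrak m}$ of $\operatorname{div}(\mathfrak m^{-1}\nabla\,\cdot)$ is a classical pseudodifferential operator with principal symbol
$$\ell_{\mathfrak m}(k)=\big(\mathfrak m^{-1}(n,n)\,\mathfrak m^{-1}(k,k)-\mathfrak m^{-1}(n,k)^2\big)^{1/2}.$$
We also use Gårding's inequality on closed manifolds.
- **(F2)** [LM] Coercive variational problems with smooth coefficients and Dirichlet or natural boundary conditions have full elliptic regularity.
- **(F3)** [ABDG] Let $s\ge1$. An $L^2$ vector field with divergence and curl in $H^{s-1}$, and with normal or tangential trace in $H^{s-1/2}$, lies in $H^s$.

## 2. Reduction to fixed domains

Write $\Omega^\pm$, $\Gamma$, $n$ for the initial regions, interface and normal. Put $Q^\pm=(0,T)\times\Omega^\pm$ and $\Sigma=(0,T)\times\Gamma$. Let $(r,y')$ be collar coordinates on either side, with $r$ the distance to $\Gamma$. For a function $g$ on $\Gamma$ let $\operatorname{Ext}g=\chi(r)g(y')$ on $\Omega^-$, where $0\le\chi\le1$ is a fixed cutoff equal to $1$ near $0$.

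### 2.1. The plasma

Fix a smooth function $\lambda$ on $\bar\Omega^+$, to be chosen in Section 3. The field $B=H_0\cdot\nabla$ is divergence free and tangent to $\Gamma$. Let $X(t,\cdot)$ be the flow map of $v$, composed on the right with the time-$t$ flow of $\lambda H_0$. Put

$$V=\partial_tX,\qquad b=BX,\qquad J=\det\nabla X .$$

Since $V-v$ is parallel to $H$, the magnetic field is also frozen into the flow $X$. Thus, at $x=X(t,y)$,

$$
v=V-\lambda b,\qquad H=b/J,\qquad \hat\rho=\rho_*/J,\qquad S=S_* .\tag{4}
$$

Here $\rho_*$ and $S_*$ are known functions. They solve $\partial_t\rho_*=B(\lambda\rho_*)$ and $\partial_tS_*=\lambda BS_*$ with initial values $\hat\rho_0$, $S_0$. Conversely, for any $X$ with $X(0)=\mathrm{id}$, formulas (4) give a solution of the first line of (1), of the kinematic condition, and of $H\cdot n=0$.

Using (4), define $\mathcal L(t,y;V,b,J)$ by

$$
\mathcal L/J=\tfrac12\rho|v|^2-\mathfrak e-\tfrac12|H|^2\quad\text{(N)},\qquad \mathcal L/J=-\mathfrak e-\tfrac12\big(|H|^2-|v\times H|^2\big)\quad\text{(R)}.
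$$

Differentiation gives $\mathcal L_V=J\mathbf m$, $\mathcal L_b=-\mathbf t-\lambda J\mathbf m$ and $\mathcal L_J=q$. Hence $J$ times the momentum equation is

$$
\mathcal F_1:=\partial_t\mathcal L_V+B\mathcal L_b+J\nabla_x\mathcal L_J=0,\qquad \nabla_x=(\nabla X)^{-T}\nabla .
$$

The matrix $\mathcal L_{VV}$ is positive definite. Indeed $J^{-1}\mathcal L_{VV}$ equals $\rho\,\mathrm{Id}$ in (N), and in (R) it equals

$$\mu\gamma_v^2\big(\mathrm{Id}+\gamma_v^2(1-c_s^2)\,v\otimes v\big)+|H|^2\mathrm{Id}-H\otimes H .$$

### 2.2. The vacuum

On $\Omega^-$ put $X=y+\operatorname{Ext}\big((X-y)|_\Gamma\big)$, and again $V=\partial_tX$, $J=\det\nabla X$. If $|V|<1$ on $\Gamma$, then $|V|<1$ on $\Omega^-$. The pullbacks of the electromagnetic two-form $F$ and of its Hodge dual have components

$$
\begin{aligned}
\mathbf E&=(\nabla X)^T(E+V\times\mathcal H),&\mathbf B&=J(\nabla X)^{-1}\mathcal H,\\
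\mathbf H&=(\nabla X)^T(\mathcal H-V\times E),&\mathbf D&=J(\nabla X)^{-1}E .
\end{aligned}
$$

Then $(\mathbf D,-\mathbf H)=\mathcal M(\mathbf E,\mathbf B)$, where $\mathcal M$ is the symmetric matrix of the quadratic form $J(|E|^2-|\mathcal H|^2)$ in the variables $(\mathbf E,\mathbf B)$. For $|V|<1$ its diagonal blocks satisfy $\mathcal M_{ee}>0>\mathcal M_{bb}$.

Faraday's law, $\operatorname{div}\mathbf B=0$, and the conditions $\mathbf E\times n=0$, $\mathbf B\cdot n=0$ from (3) are equivalent to

$$
\mathbf E=-\partial_tA,\qquad \mathbf B=\mathcal H_0+\operatorname{curl}A,\qquad A|_{t=0}=0,\qquad A\times n|_\Gamma=0 .
$$

The remaining equations are

$$
\mathcal F_2:=\partial_t\mathbf D-\operatorname{curl}\mathbf H=0,\qquad \mathcal F_3:=(q-q^-)|_\Gamma=0 .
$$

Gauss's law follows, since $\operatorname{div}\mathbf D=\int_0^t\operatorname{div}\mathcal F_2$.

### 2.3. The equation to be solved

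Because $\mathcal L_{VV}$ and $\mathcal M_{ee}$ are invertible, the equations $\mathcal F_1=\mathcal F_2=0$ determine the Taylor series of $(X,A)$ at $t=0$. Let $(X_a,A_a)$ be smooth functions with this series. By compatibility, $\mathcal F_3$ and $A_a\times n$ vanish to infinite order at $t=0$. Subtracting $\operatorname{Ext}\big((A_a)_{\tan}\big)$, we arrange $A_a\times n=0$.

Call a function *causal* if it is smooth in $t\le T$ and vanishes for $t\le0$. We seek a smooth causal function

$$u=\big((X-X_a)|_{\Omega^+},\ A-A_a\big)$$

with $A\times n=0$ and $\mathcal F(u):=(\mathcal F_1,\mathcal F_2,\mathcal F_3)=0$. For every small causal $u$, the function $\mathcal F(u)$, extended by zero to $t<0$, is causal.

## 3. The function $\Delta$

Fix a state, with $\nabla X=\mathrm{Id}$. Put

$$
\mathfrak g_V(h)=|h|^2-|V\times h|^2=\gamma^{-2}|h|^2+(V\cdot h)^2 .
$$

Then $\mathfrak g_V^{-1}=\gamma^2(\mathrm{Id}-V\otimes V)$ and $\ell_{\mathfrak g_V}=\gamma^2m$.

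Let $\mathcal P_\lambda(\dot b,\sigma)$ be the Hessian of $-\mathcal L$ in $(b,J)$ at fixed $V$, and put $\mathfrak p_\lambda(h)=\inf_\sigma\mathcal P_\lambda(h+\sigma H,\sigma)$.

**Lemma 3.** *For $\lambda\in\mathcal I$ the form $\mathcal P_\lambda$ is positive definite; this also holds at interior points of the plasma. At an interface state, $\Delta^+=(H\cdot k)^2/\ell_{\mathfrak p_\lambda}(k)$, and $\Delta^+$ is concave in $\lambda$.*

*Proof.* Write $\dot b=h+\sigma H$. In (N), direct differentiation gives

$$\mathcal P_\lambda=\mu c_s^2\sigma^2+|h|^2-\mu\lambda^2|h+\sigma H|^2 .$$

In (R), $-\mathcal L=J\,\mathcal U(b/J,1/J)$, where

$$
\mathcal U(H,\tau)=\mathfrak e\Big(\rho_*\sqrt{\tau^2-|\tau V-\lambda H|^2},\,S\Big)+\tfrac12\mathfrak g_V(H).
$$

At $J=1$ its Hessian is $\mathcal U''$ evaluated on $(h,-\sigma)$. Use the identity

$$\tau^2-|\tau V-\lambda H|^2=(\tau/\gamma+\lambda\gamma V\cdot H)^2-\lambda^2\gamma^2\mathfrak g_V(H).$$

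The first two derivatives of $x\mapsto\mathfrak e(\rho\sqrt x,S)$ at $x=1$ are $\mu/2$ and $-\mu(1-c_s^2)/4$. With $\sigma'=\gamma_v(-\sigma/\gamma+\lambda\gamma V\cdot h)$ we obtain

$$
\mathcal P_\lambda=(1-\mu\nu)\mathfrak g_V(h)+\mu\Big[\sigma'^2-(1-c_s^2)\big(\sqrt{1+\nu\beta}\,\sigma'-\nu\,\mathfrak g_V(H,h)\big)^2\Big].
$$

Let $\mathfrak g=\mathrm{Id}$ in (N) and $\mathfrak g=\mathfrak g_V$ in (R), so that $\mathfrak g(H)=\beta$. In both cases the coefficient of $\sigma^2$ is a positive multiple of $\hat c^2-\nu\beta>0$. Minimizing in $\sigma$ and inverting the rank-one perturbation gives

$$
\mathfrak p_\lambda(h)=(1-\mu\nu)\mathfrak g(h)-\frac{\mu\nu^2\,\mathfrak g(H,h)^2}{\hat c^2-\nu\beta},\qquad 
\mathfrak p_\lambda^{-1}=\frac{\mathfrak g^{-1}+M\,H\otimes H}{1-\mu\nu}>0 .
$$

This proves positivity. Since $H\cdot n=0$, it also proves the formula for $\Delta^+$.

At a fixed physical state, $\mathcal P_\lambda(\dot b,\sigma)$ is minus the Hessian of $\mathcal L$ in $(v,b,J)$, evaluated on $(-\lambda\dot b,\dot b,\sigma)$. It is concave in $\lambda$ because $\mathcal L_{VV}>0$. So is $\mathfrak p_\lambda$. So is the form $\mathfrak p'_\lambda$ on $\operatorname{span}(n,k)$ obtained by minimizing $\mathfrak p_\lambda$ over the third component. For $|k|=1$ we have $1/\ell_{\mathfrak p_\lambda}=\sqrt{\det\mathfrak p_\lambda'}$, and $\sqrt{\det}$ is increasing and concave on positive $2\times2$ matrices. ∎

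For the vacuum, completing the square gives

$$
-\mathcal M(\mathbf e,\mathbf b)\cdot(\mathbf e,\mathbf b)=|\mathbf b|^2-|\mathbf e-V\times\mathbf b|^2=\mathfrak g_V(\mathbf b+\gamma^2\mathbf e\times V)-\mathfrak g_V^{-1}(\mathbf e).\tag{5}
$$

Put

$$
\mathcal E=(E+V\times\mathcal H)\cdot n,\qquad \mathcal H^*=\mathcal H+\gamma^2\mathcal E\,n\times V,\qquad \mathsf j(k)=\iota\,\mathcal H\cdot(n\times k)+(E\cdot n)(V\cdot k).
$$

**Lemma 4.** *$\Delta^-$ is concave in $\lambda$, and*

$$
\Delta^-=\frac{(\mathcal H^*\cdot k)^2}{\ell_{\mathfrak g_V}}-\mathcal E^2\ell_{\mathfrak g_V}=\frac{2q\,m^2-\mathsf j^2}{\iota\,m}.\tag{6}
$$

*Proof.* Let $|k|=1$. In the frame $(n,k,n\times k)$ write $V=(v_n,V_1,V_2)$ and $\mathcal H=(0,h_1,h_2)$, and put $\mathcal E_0=E_n+V_1h_2$. Then $\Delta^-=mh_1^2-\mathcal E_0^2/m$. This is concave in $\lambda$, because $m=\sqrt{\iota-V_1^2}$ is concave and $\mathcal E_0$ is affine.

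We have $\gamma^{-2}=m^2-V_2^2$, $\ \mathcal E=\mathcal E_0-V_2h_1$, and $\mathcal H^*\cdot k=\gamma^2(m^2h_1-V_2\mathcal E_0)$. The first identity follows from

$$(m^2h_1-V_2\mathcal E_0)^2-m^2(\mathcal E_0-V_2h_1)^2=(m^2-V_2^2)(m^2h_1^2-\mathcal E_0^2).$$

By (3), $2q=\iota(h_1^2+h_2^2)-E_n^2$. Substituting this gives the second identity. ∎

**Proposition 5 (minimax).** *$\mathfrak S>0$ if and only if there is one $\lambda\in\mathcal I$ with $\Delta(\lambda,k)>0$ for all $k\ne0$. In particular, the condition $\mathfrak S>0$ is open.*

*Proof.* Only one implication needs proof. Assume $\mathfrak S>0$, so that $H\ne0$.

*Step 1. For each $\lambda\in\mathcal I$, the set $K_\lambda=\{k\in\mathbb{RP}^1:\Delta(\lambda,k)\le0\}$ is connected or empty.*

By (6), $\iota m\Delta=\Phi-\mathsf j^2$, where $\Phi=2qm^2+\iota m\Delta^+$ and $\mathsf j$ is linear in $k$. It suffices to show that $\sqrt\Phi$ is convex in $k$. Then $K_\lambda$ is the image of the convex cone $\{k\neq0:\sqrt\Phi\le\mathsf j\}$.

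Use polar coordinates for the Euclidean norm $m$, with $H\cdot k=\beta_1m\cos\vartheta$. Computing the dual norm gives $\iota\beta_1^2=\gamma^2\mathfrak g_V(H)\le2q\gamma^2$. Let $\ell(\vartheta)$ be the value on the circle $m=1$ of the Euclidean norm $(\ell_0^2+\iota_0M(H\cdot k)^2)^{1/2}$. Then

$$
\sqrt\Phi=\sqrt{2q}\;m\,\psi(\vartheta),\qquad \psi=\sqrt{1+f^2},\qquad f=\sqrt{a/\ell}\,\cos\vartheta ,
$$

for a constant $0<a\le\gamma^2$. Convexity means $\psi''+\psi\ge0$, and

$$\psi(\psi''+\psi)\ge1+f(f''+f).$$

With $x=\cos\vartheta\;\ell'/\ell$,

$$
f(f''+f)=\frac a\ell\Big[x\sin\vartheta+\tfrac34x^2-\tfrac12\cos^2\vartheta\,\frac{\ell''}{\ell}\Big].
$$

Let $d_0$ be the determinant of the quadratic form $\ell^2$. Then $\ell''+\ell=d_0/\ell^3$, and Gram's inequality gives $d_0\cos^2\vartheta\le\ell^2\,\ell(\pi/2)^2$. Therefore

$$
f(f''+f)\ge-\frac a\ell\Big[\frac13+\frac{\ell(\pi/2)^2}{2\ell^2}\Big].
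$$

In (R), $\ell\ge\ell(\pi/2)=\gamma^2$, so the right side is at least $-5/6$.

In (N), $m\le|k|\le\gamma m$, so $\ell\ge1$ and $\ell(\pi/2)\le\gamma$. Also $|V|\le|v|+c_s<1/4$, so $\gamma^2<16/15$. The right side is then at least $-208/225$. This proves Step 1.

*Step 2.* In the direction $k_0\perp H$, $\Delta$ does not depend on $\lambda$, so it is positive there. Identify $\mathbb{RP}^1\setminus\{k_0\}$ with $\mathbb R$. Then $\{\Delta\le0\}$ is a compact subset of $\bar{\mathcal I}\times\mathbb R$.

By concavity in $\lambda$ and a partition of unity, there is a continuous function $\lambda(z)\in\mathcal I$ with $\Delta(\lambda(z),z)>0$ for all $z\in\mathbb R$. Suppose every $K_\lambda$ is nonempty. The sets

$$\{z:K_{\lambda(z)}\cap(-\infty,z]\ne\emptyset\},\qquad\{z:K_{\lambda(z)}\cap[z,\infty)\ne\emptyset\}$$

are closed and nonempty, and they cover $\mathbb R$. They are disjoint by Step 1, since $z\notin K_{\lambda(z)}$. This is impossible, so some $K_\lambda$ is empty. ∎

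**Choice of $\lambda$.** At each point of $\Gamma$, the values allowed by Proposition 5 form an interval, by concavity. A partition of unity gives a smooth choice on $\Gamma$. Extend it inward and cut it off in a thin collar. Since $0\in\mathcal I$, we obtain

$$
\lambda(y)\in\mathcal I(y)\ \text{ on }\bar\Omega^+,\qquad \Delta(\lambda(y),k)\ge c|k|\ \text{ on }\Gamma.\tag{7}
$$

## 4. Linearization

For a space-time one-form $\alpha=(\phi,a)$ write $d\alpha=(\nabla\phi-\partial_ta,\operatorname{curl}a)$ and $\alpha|_\Sigma=(\phi,a_{\tan})$. Call $G=(\mathbf d,-\mathbf h)$ *closed* if $\partial_t\mathbf d=\operatorname{curl}\mathbf h$ and $\operatorname{div}\mathbf d=0$. Put

$$\langle\alpha,G\rangle=\phi\,\mathbf d\cdot n+a\cdot(n\times\mathbf h).$$

For a vector field $w$ on $\Omega^+$ and $\Pi=(\Pi_1,\Pi_2,\pi)$ put

$$
Dw=(\partial_tw,Bw,\operatorname{div}w),\qquad \varphi=w\cdot n|_\Gamma,\qquad D^\dagger\Pi=\partial_t\Pi_1+B\Pi_2+\nabla\pi .
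$$

Suppose $\Pi$ and $G$ are causal, $G$ is closed, and $w',\alpha'$ vanish near $t=T$. Integration by parts gives

$$
\int_{Q^+}\Pi\cdot Dw'=-\int_{Q^+}D^\dagger\Pi\cdot w'+\int_\Sigma\pi\varphi',\qquad 
\int_{Q^-}G\cdot d\alpha'=-\int_\Sigma\langle\alpha',G\rangle.\tag{8}
$$

Let $\eta=(\xi,\delta A)$ be a variation of $u$. Extend $\xi$ to $\Omega^-$ by $\operatorname{Ext}$, and put $\zeta=(\nabla X)^{-1}\xi$ on each side.

**Plasma.** Put $w=J\zeta$, so that $\xi=\mathsf Tw$ with $\mathsf T=J^{-1}\nabla X$, and $\delta J=\operatorname{div}w$. Define

$$
\Pi=\big(\mathsf T^T\delta\mathcal L_V,\ \mathsf T^T\delta\mathcal L_b,\ \delta q-\zeta\cdot\nabla q\big)=\mathcal A\,Dw+\mathcal C_1w .
$$

The matrix $\mathcal A=\operatorname{diag}(\mathsf T,\mathsf T,1)^T\mathcal L''\operatorname{diag}(\mathsf T,\mathsf T,1)$ is symmetric. Since $\delta(\nabla_xq)=\nabla_x\pi+(\xi\cdot\nabla_x)\nabla_xq$ and $J\mathsf T^T\nabla_x=\nabla$,

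$$
\mathsf T^T\delta\mathcal F_1=\mathbb Pw:=D^\dagger\Pi+\mathcal C_2(w,Dw).
$$

Here $\mathcal C_1$ and $\mathcal C_2$ are matrices.

**Vacuum.** Define

$$\alpha=(-\zeta\cdot\mathbf E,\ \delta A+\zeta\times\mathbf B),\qquad (\mathbf e,\mathbf b)=d\alpha,\qquad (\mathbf d,-\mathbf h)=\mathcal M\,d\alpha .$$

Cartan's formula and $dF=0$ give $\delta F=d\alpha+L_\zeta F$, where $L$ denotes the Lie derivative. The variation of the pulled-back metric is its Lie derivative along $\zeta$. Hence

$$\delta(d{\star}F)=d{\star}d\alpha+L_\zeta(d{\star}F).$$

The components of $d{\star}F$ are $\mathcal F_2$ and $\int_0^t\operatorname{div}\mathcal F_2$. So $\delta\mathcal F_2=\partial_t\mathbf d-\operatorname{curl}\mathbf h$, up to a term bilinear in $\mathcal F_2$ and $\xi$.

**Interface.** The vector $\mathbf N=J(\nabla X)^{-T}n$ is the same on both sides, and $\varphi=\xi\cdot\mathbf N$. Since $\mathbf E$ is normal and $\mathbf B$ is tangent,

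$$
\alpha|_\Sigma=\varphi\,\omega,\qquad \omega=(\omega_0,\omega_1)=J^{-1}(-\mathbf E\cdot n,\ n\times\mathbf B),
$$

with $J$ taken on the vacuum side. Since $q^-$ is a scalar built from $F$ and the metric,

$$\delta q^--\xi\cdot\nabla_xq^-=-J^{-1}(\mathbf d\cdot\mathbf E-\mathbf h\cdot\mathbf B)=\langle\omega,\mathcal Md\alpha\rangle .$$

Split $\xi$ into its parts parallel and orthogonal to $\mathbf N$. This gives

$$\delta\mathcal F_3=\pi-\langle\omega,\mathcal Md\alpha\rangle+\kappa\varphi,\qquad \kappa=|\mathbf N|^{-2}\,\mathbf N\cdot(\nabla_xq-\nabla_xq^-),$$

up to a term bilinear in $\xi$ and the tangential gradient of $\mathcal F_3$.

Let $\mathbb L(u)$ be $\mathcal F'(u)$ with these two bilinear terms removed. The equation $\mathbb L(u)\eta=(r_1,r_2,r_3)$ becomes

$$
\begin{cases}
\mathbb Pw=g_1&\text{in }Q^+,\\
G:=\mathcal M\,d\alpha-(g_2,0)\ \text{ is closed}&\text{in }Q^-,\\
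\alpha|_\Sigma=\varphi\omega,\qquad \mathbb B:=\pi-\langle\omega,G\rangle+\kappa\varphi=g_3&\text{on }\Sigma,
\end{cases}\tag{L}
$$

where $g_1=\mathsf T^Tr_1$, $g_2=\int_0^tr_2$ and $g_3=r_3+\omega_0\,g_2\cdot n$.

Conversely, a causal solution of (L) gives a solution $\eta$ by

$$
\xi=\mathsf Tw,\qquad \delta A=-\zeta\times\mathbf B-\int_0^t\big(\mathbf e+\nabla(\zeta\cdot\mathbf E)\big).\tag{9}
$$

Indeed, (9) reproduces $d\alpha$. Also $\delta A\times n=0$, because $\mathbf e_{\tan}=\nabla_\Gamma(\omega_0\varphi)-\partial_t(\omega_1\varphi)$.

## 5. The linear problem

Let $Z_0=\partial_t$. Let $Z_1,Z_2,\dots$ be finitely many time-independent vector fields generating the smooth fields tangent to $\Gamma$. Let $Y=\chi(r)\partial_r$. Give each $Z_i$ weight $1$ and $Y$ weight $2$.

Define $|f|_s$ as the maximum of $\|\mathcal Df\|_{L^\infty}$ over words $\mathcal D$ of weight at most $s$. On $\Sigma$ it is the $C^s$ norm. Thus

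$$|f|_s\le C\|f\|_{C^s}\le C|f|_{2s},$$

and both the trace and $\operatorname{Ext}$ are bounded for each $|\cdot|_s$. We write $Z^I$ for a word in the $Z_i$ alone, and $\|\cdot\|$ for the spatial $L^2$ norm. We extend $\omega$ to $\Omega^-$ by $\operatorname{Ext}$.

**Proposition 6.** *Let the coefficients $\mathsf c=(\mathcal A,\mathcal C_1,\mathcal C_2,\mathcal M,\omega,\kappa)$ be smooth, with $\mathcal A,\mathcal M$ symmetric and $|\mathsf c|_6\le C_0$. At $t=0$ let $\mathcal A,\mathcal M,\omega$ be those given by the initial data and (7). There is $T_0(C_0)>0$ such that for $T\le T_0$, problem (L) has a smooth causal solution for all smooth causal $g$.*

*Suppose also that $\Theta\ge1$ and $|\mathsf c|_j\le C_1\Theta^{(j-6)_+}$ for $j\le s+6$. Then every smooth causal solution satisfies*

$$
|(w,d\alpha)|_{l-4}\le C\,\Theta^{l}\max_{j\le s}\Theta^{-j}|g|_{j+2}\qquad(4\le l\le s),\tag{10}
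$$

*where $C=C(s,C_0,C_1)$ is independent of $T$ and $\Theta$.*

For small $T_0$, the $VV$ block of $\mathcal A$ is uniformly positive and its $(b,J)$ block is uniformly negative, by Lemma 3. Likewise $\mathcal M_{ee}>0>\mathcal M_{bb}$.

### 5.1. The energy estimate

**An extension of $\varphi$.** There is a fixed linear operator $R$, from vector fields on $\Omega^+$ to functions on $\Omega^-$, such that

$$
Rw|_\Gamma=\varphi,\qquad \|Rw\|\le C\|w\|,\qquad \|Rw\|_{H^1}\le C\big(\|\operatorname{div}w\|+\|\varphi\|_{H^{1/2}}\big).\tag{11}
$$

To construct it, let $\nabla\psi$ be the $L^2$ projection of $w$ onto gradients. Then $\psi$ solves the Neumann problem with data $\operatorname{div}w$ and $\varphi$. Let $Rw$ be the reflection across $\Gamma$ of $\chi(r)\,n\cdot\nabla\psi$, and apply (F2).

The $L^2$ bound in (11) controls $\partial_tRw$ by the kinetic energy of the plasma. No trace of $\partial_tw$ will be needed.

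**Weak formulation.** Call $W=(w,\alpha)$ *admissible* if $w$ is smooth in time with values in $H^2(\Omega^+)$, and $\alpha-\omega Rw$ is smooth in time with values in $H^1_0\times H_0(\operatorname{curl})$. A *test pair* is an admissible pair vanishing near $t=T$. For a regularization parameter $0\le\delta\le1$ define

$$
\mathfrak B_\delta(W,W')=\int_{Q^+}\mathcal ADw\cdot Dw'+\int_{Q^-}\mathcal Md\alpha\cdot d\alpha'+\int_\Sigma\kappa\varphi\varphi'-\delta\int_0^T(w,w')_{H^2},
$$

$$
\mathcal JW=\big(w,Dw,d\alpha,Rw,\nabla_{t,y}Rw;\ \varphi;\ \sqrt\delta\,w\big)\in\mathbb K:=L^2\times H^{1/2}(\Gamma)\times H^2(\Omega^+).
$$

**Lemma 7.** *Let $W$ be admissible and causal. Let $f_0,f_1$ be causal with values in $L^2$ and $\mathbb K$. Suppose that for all test pairs*

$$\mathfrak B_\delta(W,W')=\int_0^T\big[(f_0,w')+(f_1,\mathcal JW')_{\mathbb K}\big]dt .$$

*Then, uniformly in $\delta$ and $T\le T_0$,*

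$$\|\mathcal JW(t)\|_{\mathbb K}\le C\int_0^t\big(\|f_0\|+\|\partial_tf_1\|_{\mathbb K}\big).$$

*Proof. Step 1: choice of gauge.* Let $P$ be the Dirichlet solution operator of $\operatorname{div}(\mathfrak g_V^{-1}\nabla\,\cdot)$ in $\Omega^-$, with $V$ taken at $t=0$. Adding $(\partial_t\psi,\nabla\psi)$ to $\alpha$, with $\psi(t)\in H^1_0$, changes neither $d\alpha$ nor admissibility. Integrating in time from $0$, or from $T$ for test pairs, we may therefore assume

$$
\phi=P(\omega_0\varphi),\qquad a=a_0+\omega_1Rw,\qquad z:=(w,a_0)\in\mathbb V:=H^2\times H_0(\operatorname{curl}).
$$

Put

$$
\|z\|_\delta^2=\|z\|^2+\|Bw\|^2+\|\operatorname{div}w\|^2+\|\varphi\|_{H^{1/2}}^2+\|\operatorname{curl}a_0\|^2+\delta\|w\|_{H^2}^2 .
$$

Since $\mathbf e=\nabla\phi-(\partial_t\omega_1)Rw-(\dot a_0+\omega_1R\dot w)$, the time integrand of $\mathfrak B_\delta$ has the form

$$
\mathsf M(\dot z,\dot z')+\mathsf N(z,\dot z')+\mathsf N(z',\dot z)-\mathsf K(z,z'),
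$$

with $\mathsf M$ and $\mathsf K$ symmetric. By (11), the forms $\mathsf M,\mathsf N,\mathsf K$ and their first time derivatives are bounded on $L^2\times L^2$, $\mathbb V\times L^2$ and $\mathbb V\times\mathbb V$ respectively. The bounds are uniform in $\delta$ when $\mathbb V$ carries the norm $\|\cdot\|_\delta$. Moreover

$$\mathsf M(\dot z,\dot z)\ge c\big(\|\dot w\|^2+\|\dot a_0+\omega_1R\dot w\|^2\big)\ge c'\|\dot z\|^2 .$$

*Step 2: coercivity.* We claim that

$$
\mathsf K(z,z)\ge c\|z\|_\delta^2-C\|z\|^2.\tag{12}
$$

Since $\dot{\mathsf K}$ is bounded, it suffices to prove this at $t=0$ and take $T_0$ small. At $t=0$ we have $\omega=(-\mathcal E,n\times\mathcal H)$.

Call a term *negligible* if it is bounded by $\varepsilon\|z\|_\delta^2+C_\varepsilon\|z\|^2$ for every $\varepsilon>0$. We have

$$\|\phi\|\le C\|\varphi\|_{L^2(\Gamma)}\le C\|Rw\|^{1/2}\|Rw\|_{H^1}^{1/2}.$$

So the product of $\|z\|_\delta$ with any of $\|z\|$, $\|\phi\|$, $\|\varphi\|_{L^2}$ is negligible.

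Put $\tilde{\mathbf b}=\operatorname{curl}(a+\gamma^2\phi V)$. By (5), up to negligible terms,

$$
\mathsf K(z,z)=\mathsf K_1-\big(\Lambda_{\mathfrak g_V}(\mathcal E\varphi),\mathcal E\varphi\big)+\delta\|w\|^2_{H^2},\qquad 
\mathsf K_1=\int_{\Omega^+}\mathcal P_\lambda(Bw,\operatorname{div}w)+\int_{\Omega^-}\mathfrak g_V(\tilde{\mathbf b}).
$$

Put $h=\operatorname{curl}(w\times H)=Bw-H\operatorname{div}w-(w\cdot\nabla)H$. The first integral in $\mathsf K_1$ is at least $\int\mathfrak p_\lambda(h)$, up to negligible terms. The fields $h$ and $\tilde{\mathbf b}$ are divergence free, with

$$h\cdot n=\operatorname{div}_\Gamma(\varphi H),\qquad \tilde{\mathbf b}\cdot n=\operatorname{div}_\Gamma(\varphi\mathcal H^*).$$

Consider any divergence-free field $h$ with outward normal trace $g$, and any $\psi$ with $\operatorname{div}(\mathfrak m^{-1}\nabla\psi)=0$. Expanding $\int\mathfrak m(h-\mathfrak m^{-1}\nabla\psi)\ge0$ gives

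$$\int\mathfrak m(h)\ge2(g,\psi)_\Gamma-(\Lambda_{\mathfrak m}\psi,\psi)_\Gamma .$$

Apply this on each side, with $\psi|_\Gamma$ equal to a parametrix of $\Lambda_{\mathfrak m}$ applied to $g$. Up to negligible terms, for $0<\varepsilon_0<1$,

$$\mathsf K(z,z)\ge\varepsilon_0\mathsf K_1+(\mathsf Q\varphi,\varphi)_\Gamma+\delta\|w\|_{H^2}^2 .$$

By (F1), $\mathsf Q$ is a pseudodifferential operator of order one with principal symbol

$$
(1-\varepsilon_0)\Big[\frac{(H\cdot k)^2}{\ell_{\mathfrak p_\lambda}}+\frac{(\mathcal H^*\cdot k)^2}{\ell_{\mathfrak g_V}}\Big]-\mathcal E^2\ell_{\mathfrak g_V}=\Delta(\lambda,k)-O(\varepsilon_0|k|).
$$

The equality uses Lemmas 3 and 4. By (7) this symbol is positive for small $\varepsilon_0$, so Gårding's inequality controls $\|\varphi\|^2_{H^{1/2}}$. The term $\varepsilon_0\mathsf K_1$ controls $Bw$, $\operatorname{div}w$ and $\tilde{\mathbf b}$. Then (11) controls $\operatorname{curl}a_0$. This proves (12).

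*Step 3: the estimate.* Write $\mathcal JW'=\mathcal J_1\dot z'+\mathcal J_0z'$. The operators $\mathcal J_1:L^2\to\mathbb K$ and $\mathcal J_0:\mathbb V\to\mathbb K$ are bounded, as are their time derivatives. The hypothesis says that for all $z'\in\mathbb V$,

$$
\frac d{dt}\big[\mathsf M(\dot z,z')+\mathsf N(z,z')\big]-\mathsf N(z',\dot z)+\mathsf K(z,z')=(\tilde f_0,z')+\tilde f_1(z'),\tag{13}
$$

where $\tilde f_0=\partial_t(\mathcal J_1^*f_1)-(f_0,0)$ and $\tilde f_1=-\mathcal J_0^*f_1$. Expand the derivative and take $z'=\dot z$. The terms $\mathsf N(\dot z,\dot z)$ cancel, leaving

$$
\frac12\frac d{dt}\big[\mathsf M(\dot z,\dot z)+\mathsf K(z,z)\big]=(\tilde f_0,\dot z)+\tilde f_1(\dot z)-\tfrac12\dot{\mathsf M}(\dot z,\dot z)-\dot{\mathsf N}(z,\dot z)+\tfrac12\dot{\mathsf K}(z,z).\tag{14}
$$

Integrate in time, integrating $\tilde f_1(\dot z)$ by parts. By (12) and Gronwall's lemma,

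$$
\|\dot z(t)\|+\|z(t)\|_\delta\le C\int_0^t\big(\|\tilde f_0\|+\|\partial_t\tilde f_1\|_{\mathbb V^*}\big).\tag{15}
$$

This implies the lemma. ∎

### 5.2. Smooth solutions of a regularized problem

For $\delta>0$ we seek a causal admissible $W$ such that, for all test pairs,

$$
\mathfrak B_\delta(W,W')=\int_{Q^+}\big[(\mathcal C_2(w,Dw)-g_1)\cdot w'-\mathcal C_1w\cdot Dw'\big]+\int_{Q^-}(g_2,0)\cdot d\alpha'+\int_\Sigma g_3\varphi' .\tag{16}
$$

For $\delta=0$ this is the weak form of (L), by (8).

**Existence and time regularity.** Equation (16) has the form (13), with

$$\|\tilde f_0\|+\|\partial_t\tilde f_1\|_{\mathbb V^*}\le C\big(\|\dot z\|+\|z\|_\delta+|g|_1\big).$$

Apply Galerkin's method in the Hilbert space $\mathbb V$. Estimate (15) holds for the approximations, since its proof tests only with $\dot z$.

Differentiating $j$ times in $t$ gives (13) for $\partial_t^jz$. Put the commutators with the bracket in (13) into $\tilde f_0$, and those with the other two terms into $\tilde f_1$. The new $\|\tilde f_0\|+\|\partial_t\tilde f_1\|_{\mathbb V^*}$ is bounded by a multiple of

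$$|g|_{j+1}+\sum_{i\le j}\big(\|\partial_t^{i+1}z\|+\|\partial_t^iz\|_\delta\big).$$

Gronwall's lemma bounds all time derivatives. A weak limit is a causal admissible solution of (16).

**Spatial regularity.** Testing with $w'=0$ shows that $G$ is closed. The map $\mathcal N:(\mathbf e,\mathbf h)\mapsto(\mathbf d,\mathbf b)$ is symmetric and positive definite, because

$$\mathbf d\cdot\mathbf e'+\mathbf b\cdot\mathbf h'=\mathcal M_{ee}\mathbf e\cdot\mathbf e'-\mathcal M_{bb}\mathbf b\cdot\mathbf b' .$$

Suppose $w\in C_t^\infty H^{s+1}$ and $(\mathbf e,\mathbf h)\in C_t^\infty H^{s-1}$. This holds for $s=1$. Maxwell's equations put $\operatorname{curl}\mathbf e$, $\operatorname{curl}\mathbf h$, $\operatorname{div}\mathbf d$ and $\operatorname{div}\mathbf b$ in $H^{s-1}$. The condition $\alpha|_\Sigma=\varphi\omega$ puts $\mathbf e_{\tan}$ and $\mathbf b\cdot n$ in $H^{s-1/2}$.

Write $\mathbf e=\mathbf e_1+\nabla\psi_1$ and $\mathbf h=\mathbf h_1+\nabla\psi_2$, where $\psi_1\in H_0^1$, the fields $\mathbf e_1,\mathbf h_1$ are divergence free, and $\mathbf h_1\cdot n=0$. By (F3), $\mathbf e_1,\mathbf h_1\in H^s$. The pair $(\psi_1,\psi_2)$ solves a variational problem on $H^1_0\times H^1$ for the coercive form

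$$\int\mathcal N(\nabla\psi_1,\nabla\psi_2)\cdot(\nabla\psi_1',\nabla\psi_2').$$

By (F2), $(\mathbf e,\mathbf h)\in H^s$. The same argument applies successively to the time derivatives.

Now (8) turns (16) into

$$
\int_{Q^+}(g_1-\mathbb Pw)\cdot w'+\int_\Sigma(\mathbb B-g_3)\varphi'=\delta\int_0^T(w,w')_{H^2},\tag{17}
$$

with $\mathbb Pw\in C_t^\infty H^{s-1}$ and $\mathbb B\in C^\infty_tH^{s-1/2}$. At each time this is the natural boundary problem of the form $(\cdot,\cdot)_{H^2}$. By (F2), $w\in C_t^\infty H^{s+3}$.

By induction, $w$ and $d\alpha$ are smooth. So are $\phi=P(\omega_0\varphi)$ and $a=\int_0^t(\nabla\phi-\mathbf e)$.

### 5.3. Tangential estimates

Let $W$ be a smooth causal solution of (16), with $\delta\ge0$. Normalize so that $|g|_{j+2}\le\Theta^j$ for $j\le s$. Put

$$
\mathsf E_l(t)=\sum_{|I|\le l}\Big(\|Z^I(w,Dw)\|+\|Z^Id\alpha\|+\|Z^I\varphi\|_{H^{1/2}}+\sqrt\delta\|Z^Iw\|_{H^2}\Big),\qquad 
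\mathsf R_l=\Theta^l+\sum_{j\le l}\Theta^{l-j}\mathsf E_j .
$$

We prove that, uniformly in $\delta$,

$$
\mathsf E_l\le C\Theta^l\qquad(l\le s).\tag{18}
$$

Let $L^I$ be the iterated Lie derivative along the word $Z^I$. It acts on $w,\mathbf b,\mathbf d,g_2$ as vector densities, on $\Pi_1,\Pi_2,g_1,a,\mathbf e,\mathbf h$ as covectors, and on $\pi,\phi$ as functions. It commutes with $\partial_t$, gradient, curl, divergence and the relevant traces.

Put $w_I=L^Iw$ and $\varphi_I=w_I\cdot n$. Since $[L_Z,B]$ is a first-order tangential operator, $\mathsf E_l$ is equivalent to $\sum_{|I|\le l}\|\mathcal J(w_I,L^I\alpha)\|_{\mathbb K}$.

Fix $|I|=l$. Write $O$ for a term of norm at most $C\mathsf R_l$. Write $O'$ for a causal term whose time derivative is $O$. Below, $\omega^{IK}$, $\tilde\omega^{IK}$ and $\kappa^{IK}$ are linear combinations, with fixed smooth coefficients, of derivatives of $\omega$ and $\kappa$ on $\Sigma$ of order at most $l-|K|$. They are extended by $\operatorname{Ext}$.

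*The constraint.* Leibniz's rule gives

$$L^I\alpha|_\Sigma=\varphi_I\omega+\sum_{|K|<l}\varphi_K\omega^{IK}.$$

Hence $W_I=(w_I,\alpha_I)$ is admissible, where

$$\alpha_I=L^I\alpha-\sum_{|K|<l}\omega^{IK}Rw_K .$$

By (11), applied to $w_K$, $\partial_tw_K$ and $\partial_t^2w_K$, we have $d\alpha_I=dL^I\alpha+O'$.

*The interior equations.* We have

$$
L^I\Pi=\mathcal ADw_I+O',\qquad L^I\mathbb Pw=D^\dagger L^I\Pi+O,\qquad L^IG=\mathcal Md\alpha_I+O' .
$$

The first remainder contains at most $l-1$ derivatives of $Dw$ and at most $l$ derivatives of $w$. It is $O'$ because $\partial_tw$ is a component of $Dw$. In the second identity, $L^I$ commutes exactly with $\nabla$, and its commutator with $B$ is tangential of order at most $l$. The third follows from Leibniz's rule. All the fields $L^KG$ are closed.

*The boundary equation.* Up to sign, $\langle\omega,G\rangle\,dt\,dS$ is the restriction to $\Sigma$ of the wedge product of $\omega$ with the closed two-form $G$. Therefore

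$$
Z^I\mathbb B=Z^I\pi-\langle\omega,L^IG\rangle+\kappa\varphi_I+\sum_{|K|<l}\big(\langle\tilde\omega^{IK},L^KG\rangle+\kappa^{IK}\varphi_K\big).
$$

The traces of $L^KG$ need not be estimated. By (8),

$$
\int_\Sigma\varphi'\langle\tilde\omega^{IK},L^KG\rangle=-\int_{Q^-}L^KG\cdot d\big(\tilde\omega^{IK}Rw'\big).
$$

Since $|K|<l$, this has the form $\int_0^T(O',\mathcal JW')_{\mathbb K}$. The terms with $\kappa^{IK}\varphi_K$ and $Z^Ig_3$ have this form too.

*Conclusion.* In (17), replace $w'$ by $(-1)^l$ times its Lie derivative along the reversed word, and integrate by parts. This applies $L^I$ to $g_1-\mathbb Pw$ and $Z^I$ to $\mathbb B-g_3$. The right side becomes

$$\delta\int_0^T\Big[(w_I,w')_{H^2}+\sum_{|K|<l}c_{IK}(w_K,w')\Big],$$

where the $c_{IK}$ are fixed bounded forms on $H^2$. The sum again contributes $\int(O',\mathcal JW')_{\mathbb K}$. Using (8) once more,

$$
\mathfrak B_\delta(W_I,W')=\int_0^T\big[(O,w')+(O',\mathcal JW')_{\mathbb K}\big]dt .
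$$

Lemma 7 gives $\mathsf E_l(t)\le C\int_0^t\mathsf R_l$. Gronwall's lemma and induction on $l$ prove (18).

Now let $\delta\to0$. Estimate (18) is available for every $s$ on the same interval, by taking $\Theta=1$ and $C_1$ depending on $s$. The regularizing term in (16) is $O(\sqrt\delta)$. We obtain a weak solution of (L) for which all tangential derivatives of $(w,Dw,d\alpha)$ lie in $L^2$.

### 5.4. Normal derivatives

**First-order form.** On each side the solution satisfies a system

$$
A_0\partial_tU+A_1BU+\sum_iA^i\partial_iU+A_2U=\tilde g .\tag{19}
$$

Here $A_0>0$, $A_1$ and the $A^i$ are symmetric. The $A^i$ are constant, and $\sum n_iA^i$ has constant rank.

In the vacuum, take $U=(\mathbf e,\mathbf h)$, $A_0=\mathcal N$, $A_1=0$ and $\tilde g=(\partial_tg_2,0)$. The rank is $4$.

In the plasma, take $U=(w,\mathsf p,\mathsf s,\pi)$ with $\mathsf p=\partial_tw$ and $\mathsf s=Bw$. Eliminate $\operatorname{div}w$ using the definition of $\pi$. Let $\tilde{\mathcal A}$ be the Schur complement of the entry $\mathcal A_{JJ}<0$, and put $c_V=\mathcal A_{VJ}/\mathcal A_{JJ}$, $c_b=\mathcal A_{bJ}/\mathcal A_{JJ}$. Up to terms of order zero in $U$, the equations are $\partial_tw=0$ and

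$$
\begin{aligned}
&\tilde{\mathcal A}_{VV}\partial_t\mathsf p+c_V\partial_t\pi+(\tilde{\mathcal A}_{Vb}+\tilde{\mathcal A}_{bV})B\mathsf p+\tilde{\mathcal A}_{bb}B\mathsf s+c_bB\pi+\nabla\pi=g_1,\\
&-\tilde{\mathcal A}_{bb}\partial_t\mathsf s+\tilde{\mathcal A}_{bb}B\mathsf p=0,\\
&-\mathcal A_{JJ}^{-1}\partial_t\pi+c_V\cdot\partial_t\mathsf p+c_b\cdot B\mathsf p+\operatorname{div}\mathsf p=0 .
\end{aligned}
$$

This system is symmetric, and the rank is $2$. The matrix $A_0$ is positive because $\tilde{\mathcal A}_{bb}<0$ and the $(\mathsf p,\pi)$ block is the form

$$\mathcal A_{VV}\mathsf p\cdot\mathsf p+|\mathcal A_{JJ}|\big(c_V\cdot\mathsf p-\pi/\mathcal A_{JJ}\big)^2 .$$

In both systems the coefficients satisfy $|\cdot|_j\le C\Theta^{(j-5)_+}$.

**Splitting.** Away from $\Gamma$ all derivatives are tangential. We may thus multiply $U$ by a cutoff supported in the collar, absorbing the commutator in $\tilde g$. Then (19) reads

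$$\mathcal TU+A_r\partial_rU=\tilde g,$$

where $\mathcal T$ is symmetric hyperbolic and involves only the $Z_i$, and $A_r=A_r(y')$.

Let $\Pi_0(y')$ be the orthogonal projection onto $\ker A_r$. Put $U^0=\Pi_0U$ and $U^1=U-U^0$. Then

$$
\partial_rU^1=A_r^{-1}(1-\Pi_0)(\tilde g-\mathcal TU),\qquad 
\mathcal T^0U^0=g^0:=\Pi_0(\tilde g-\mathcal TU^1),\tag{20}
$$

where $\mathcal T^0=\Pi_0\mathcal T\Pi_0+(1-\Pi_0)\partial_t$. The operator $\mathcal T^0$ is symmetric hyperbolic and tangential, so its $L^2$ estimate needs no boundary condition. Away from the support of $U^0$ we patch it to $\partial_t$.

**Estimates.** First assume that $U$ is smooth. Any word can be reordered into terms $Z^I\partial_r^j$ without increasing its weight or its number of normal derivatives. We show by induction on $j$ that

$$
\sup_t\|Z^I\partial_r^jU\|\le C\Theta^{l},\qquad l=|I|+2j\le s.\tag{21}
$$

The case $j=0$ follows from (18). Assume (21) for fewer than $j$ normal derivatives. The first equation of (20) gives the improved bound

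$$\|Z^K\partial_r^{j'}U^1\|\le C\Theta^{|K|+2j'-1}\qquad(1\le j'\le j,\ \ |K|+2j'\le s+1).$$

Each term of $Z^I\partial_r^j\mathcal TU^1$ is a coefficient derivative of weight $i$ times $Z^K\partial_r^{j'}U^1$, with $i+|K|+2j'\le l+1$. If $j'\ge1$, the improved bound applies. If $j'=0$ and equality holds, then $i\ge2$, and the coefficient is $O(\Theta^{i-1})$. In every case the term is $O(\Theta^l)$, so $\|Z^I\partial_r^jg^0\|\le C\Theta^l$.

Apply $Z^I\partial_r^j$ to the second equation of (20) and induct on $|I|$. The commutator terms with $j$ normal and $|I|$ tangential derivatives of $U^0$ have bounded coefficients. All the others are $O(\Theta^l)$, by the two induction hypotheses. The $L^2$ estimate and Gronwall's lemma give (21).

**Smoothness of the weak solution.** Let $\mathbb X_j$ be the space of functions all of whose derivatives $Z^I\partial_r^{j'}$, $j'\le j$, lie in $L^2(Q^\pm)$. We know $U\in\mathbb X_0$. If $U\in\mathbb X_{j-1}$, then $U^1,g^0\in\mathbb X_j$ by (20).

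The translates $g^0_\varepsilon=g^0(t,r+\varepsilon,y')$ are smooth and converge to $g^0$ in $L^2$. They are bounded in each seminorm of $\mathbb X_j$: express the seminorms through the operators $r^i\partial_r^{i+j'}$ and use $r\le r+\varepsilon$.

The equation $\mathcal T^0U_\varepsilon=g_\varepsilon^0$ has a smooth causal solution, obtained by extending it across $\Gamma$ and solving the Cauchy problem. The commutator estimate above bounds $U_\varepsilon$ in $\mathbb X_j$, and the $L^2$ estimate gives $U_\varepsilon\to U^0$. Thus $U\in\mathbb X_j$ for all $j$, and $U$ is smooth.

By (8), the weak solution now solves (L) classically. Estimate (10) follows from (21) and the embedding $H^2\subset L^\infty$. Proposition 6 is proved. ∎

## 6. Proof of Theorem 1

All constants in this section are independent of $T\le T_0$.

### 6.1. Tame estimates

**Lemma 8.** *Let $u$ be causal with $|u|_{13}\le1$. Let $s\ge14$, and define $\Theta$ by $\Theta^{s-12}=1+|u|_{s+1}$. Then $|u|_j\le C_s\Theta^{(j-12)_+}$ for $j\le s$.*

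*Proof.* Each of $-\partial_t$, $Z_1,Z_2,\dots$ and $Y$ generates a semiflow on $(-\infty,T]\times\bar\Omega^\pm$. Landau's inequality along the orbits gives

$$|u|_j^2\le4\max\big(|u|_{j-1}|u|_{j+1},\ |u|_{j-2}|u|_{j+2}\big).$$

For $u\neq0$, consider $\log|u|_j+j^2-(j-12)\log\Theta$ on $12\le j\le s+1$. Since $\log4<2$, its maximum is attained at one of $j=12,13,s,s+1$. There it is at most $(s+1)^2$. ∎

Fix $d=20$ and let $|u|_d\le1$. Then $\|u\|_{C^1}\le CT$, so $\mathcal F(u)$ is defined if $T_0$ is small. Let $\eta=\eta(u)$ solve $\mathbb L(u)\eta=-\mathcal F(u)$, by Proposition 6 and (9).

The coefficients $\mathsf c$ are smooth functions of $(t,y)$ and of at most three ordinary derivatives of $u$ and its extension. The map $\mathcal F$ involves at most two. Apply Lemma 8 with $s+18$ in place of $s$, so that $\Theta^{s+6}=1+|u|_{s+19}$. The chain rule gives

$$|\mathsf c|_j\le C\Theta^{(j-6)_+}\quad(j\le s+12),\qquad |g|_{j+2}\le C\Theta^j\quad(j\le s+6).$$

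Now (10) and (9) give $|\eta|_s\le C\Theta^{s+6}$. We also use (10) at order $6$, and the form of the bilinear terms dropped in Section 4. Altogether,

$$
\begin{gathered}
|\mathcal F(u)|_s+|\eta|_s\le C_s(1+|u|_{s+d}),\qquad |\eta|_0\le C|\mathcal F(u)|_8,\\
|\mathcal F(u)+\mathcal F'(u)\eta|_0\le C|\mathcal F(u)|_d\,|\eta|_d .
\end{gathered}\tag{22}
$$

### 6.2. Smoothing operators

For large $\theta$ there are operators $\mathcal S_\theta$, preserving causality and the condition $A\times n=0$, such that

$$
|\mathcal S_\theta\eta|_{s+l}\le C_{s,l}\,\theta^l|\eta|_s\quad(l\ge0),\qquad |\eta-\mathcal S_\theta\eta|_s\le C_s\theta^{-1}|\eta|_{2s+2}.\tag{23}
$$

To construct them, use a partition of unity and mollify at scale $1/\theta$ in each chart. Choose a kernel that samples only earlier times and, in boundary charts, only larger values of $r$.

In a boundary chart, $|\eta|_s$ is equivalent to the maximum of $\|r^i\partial_r^{i+j}\partial_{t,y'}^K\eta\|_{L^\infty}$ over $i+2j+|K|\le s$. The weight $r^i$ increases under the shifts, and any excess derivatives can be put on the kernel. This gives the first bound. The second follows from the mean value theorem.

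Finally, compose with the projection $A\mapsto A-\operatorname{Ext}(A_{\tan})$, which is bounded in every norm $|\cdot|_s$.

### 6.3. Existence

Put $u_0=0$ and

$$\eta_i=\eta(u_i),\qquad u_{i+1}=u_i+\mathcal S_{\theta_i}\eta_i,\qquad \theta_{i+1}=\theta_i^{3/2}.$$

We prove by induction that

$$
|u_i|_d\le1,\qquad |\mathcal F(u_i)|_0\le\theta_i^{-1}.\tag{24}
$$

Assume (24) up to index $i$. The constants below do not depend on $i$ or on $\theta_0\ge2$. By (22) and (23),

$$1+|u_{j+1}|_{s+d}\le C_s\theta_j^d\,(1+|u_j|_{s+d})\qquad(j<i).$$

Since $\prod_{j<i}\theta_j\le\theta_i^2$ and $C_s^i\le C_s'\theta_i$, we get for every $s$

$$|\mathcal F(u_i)|_s+|\eta_i|_s\le C_s\theta_i^{2d+1}.$$

The exponent does not depend on $s$. Interpolate in the ordinary $C^k$ norms between this bound, at very high order, and (24). Then do the same for $\eta_i$, using the second estimate in (22). For every $s$,

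$$
|\mathcal F(u_i)|_s\le C_s\theta_i^{-9/10},\qquad |\eta_i|_s\le C_s\theta_i^{-4/5}.\tag{25}
$$

Hence $|u_{i+1}|_d\le C\sum_j\theta_j^{-4/5}\le1$ if $\theta_0$ is large. Taylor's formula gives

$$
\begin{aligned}
|\mathcal F(u_{i+1})|_0&\le C\big(|\mathcal F(u_i)|_d|\eta_i|_d+|\eta_i-\mathcal S_{\theta_i}\eta_i|_d+|\eta_i|_d^2\big)\\
&\le C\theta_i^{-8/5}\le\theta_{i+1}^{-1},
\end{aligned}
$$

again for large $\theta_0$. Fix such a $\theta_0$. Since $\mathcal F(0)$ vanishes at $t=0$, (24) holds for $i=0$ when $T$ is small.

By (25), $u_i$ converges in every norm to a smooth causal $u$ with $\mathcal F(u)=0$. For small $T$, the map $X(t,\cdot)$ is a homeomorphism of $\mathbb T^3$ and a diffeomorphism on each $\bar\Omega^\pm$. By Section 2 it yields a solution of (1)–(3). We shrink $T$ so that the open conditions (A) and $\mathfrak S>0$ hold on $[0,T]$.

### 6.4. Uniqueness

Two smooth solutions give causal functions $u,\tilde u$ with $\mathcal F(u)=\mathcal F(\tilde u)=0$. On a short interval $[0,T']$ both have $|\cdot|_d\le1$. Put $\eta=\tilde u-u$.

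Since $\mathcal F(u)=0$, we have $\mathbb L(u)=\mathcal F'(u)$. Hence $|\mathbb L(u)\eta|_8\le C|\eta|_{12}^2$. By (10), (9) and interpolation,

$$|\eta|_0\le C|\eta|_{12}^2\le C|\eta|_0\,\|\eta\|_{C^{24}} .$$

The last factor tends to $0$ with $T'$, so $\eta=0$ for a short time. Restarting at the last time up to which the solutions agree gives uniqueness on $[0,T]$. ∎

## 7. Proof of Theorem 2

Fix an interface state and a constant $\lambda\in\mathcal I$, and take $X=y+tV$ on both sides. The linearized problem is then (L) with constant coefficients and $\mathcal C_1=\mathcal C_2=\kappa=g=0$.

**(a)** Choose $\lambda$ by Proposition 5. Given a growing mode, solve $(\partial_t+v\cdot\nabla_x)w=\delta v$ by dividing by $\tau+ik\cdot v$. The linearized transport equations give

$$\delta H=Bw-H\operatorname{div}w,\qquad \delta\hat\rho=-\hat\rho\operatorname{div}w,\qquad \delta S=0,$$

and the displacement of the interface is $w\cdot n$. So the mode gives a solution $z$ of the homogeneous equation (13), with Hermitian forms and integrals taken per unit area.

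By (14), $\mathsf M(\dot z,\dot z)+\mathsf K(z,z)$ is constant. It is also proportional to $e^{2t\operatorname{Re}\tau}$, so it vanishes. With constant coefficients the proof of (12) has no error terms, and it gives $\mathsf K(z,z)\ge\Delta(\lambda,k)|\varphi|^2\ge0$. Thus $\dot z=0$, and the mode is zero.

**(b)** *Step 1: nonreal zeros of $\Delta$ give growing modes.* Let $H\cdot k\ne0$ and $\varphi=e^{ik\cdot y}$. For real $\lambda\in\mathcal I$ we construct fields that are independent of $t$ in the $y$ coordinates. Each potential below is $e^{ik\cdot y}$ times a decaying exponential in $y\cdot n$.

In the plasma, let $h=\mathfrak p_\lambda^{-1}\nabla\psi$ be divergence free with $h\cdot n=i(H\cdot k)\varphi$ on the interface. Let $\sigma$ be the minimizer in the definition of $\mathfrak p_\lambda(h)$; it is linear in $h$. Put

$$w=\frac{h+\sigma H}{iH\cdot k}.$$

Then $Bw=h+\sigma H$, $\operatorname{div}w=\sigma$ and $w\cdot n=\varphi$. Minimality of $\sigma$ gives $\Pi_2=-\nabla\psi$ and $\pi=H\cdot\nabla\psi$. Hence $D^\dagger\Pi=0$, and $\pi=-\Delta^+\varphi$ on the interface.

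In the vacuum, let $\operatorname{div}(\mathfrak g_V^{-1}\nabla\phi)=0$ with $\phi=-\mathcal E\varphi$ on the interface. Let $\tilde{\mathbf b}=\mathfrak g_V^{-1}\nabla\psi^-$ be divergence free with $\tilde{\mathbf b}\cdot n=i(\mathcal H^*\cdot k)\varphi$. Put

$$\mathbf e=\nabla\phi,\qquad \mathbf b=\tilde{\mathbf b}-\gamma^2\mathbf e\times V .$$

By (5), $\mathbf h=\nabla\psi^-$ and $\mathbf d=\mathfrak g_V^{-1}\mathbf e-\gamma^2V\times\mathbf h$. So Maxwell's equations hold, and so do the boundary conditions $\mathbf e_{\tan}=\nabla_\Gamma(\omega_0\varphi)$ and $\mathbf b\cdot n=i(\mathcal H\cdot k)\varphi$. By (6),

$$\langle\omega,G\rangle=-\mathcal E^2\ell_{\mathfrak g_V}\varphi+\mathcal H^*\cdot\mathbf h=\Delta^-\varphi .$$

Thus all the linearized equations hold except the pressure condition, whose defect is $-\Delta(\lambda,k)\varphi$.

In Eulerian variables these perturbations are $e^{ik\cdot(x-t(v+\lambda H))}$ times exponentials in $x\cdot n-t\,v\cdot n$. The amplitudes and exponents are real-analytic in $\lambda\in\mathcal I$, and the Eulerian linearized equations do not involve $\lambda$. So the identities and the decay persist for complex $\lambda$ near $\mathcal I$, locally uniformly in $k$.

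Nonreal zeros of $\Delta(\cdot,k)$ in this neighbourhood come in conjugate pairs. The one with $(H\cdot k)\operatorname{Im}\lambda>0$ gives a growing mode.

*Step 2: such a zero exists.* Let $\Delta_*(k)=\max_{\bar{\mathcal I}}\Delta(\cdot,k)$, a continuous function on $\mathbb{RP}^1$. It is negative somewhere, since $\mathfrak S<0$. It is positive somewhere: take $\lambda=0$ and $\mathsf j(k)=0$ in (6).

A component of $\{\Delta_*<0\}$ is therefore an arc with two distinct endpoints. At least one endpoint $k_1$ satisfies $H\cdot k_1\ne0$, and $\Delta_*(k_1)=0$.

Near an endpoint of $\mathcal I$, $\Delta^+(\cdot,k_1)$ is comparable to the square root of the distance to that endpoint, while $\Delta^-$ is smooth. So the maximum of $\Delta(\cdot,k_1)$ is attained at an interior point $\lambda_1$, and $\Delta(\cdot,k_1)\not\equiv0$. Thus $\lambda_1$ is an isolated zero of an analytic function.

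By Hurwitz's theorem, $\Delta(\cdot,k)$ has a zero near $\lambda_1$ for every $k$ near $k_1$. When $\Delta_*(k)<0$, this zero cannot be real. Step 1 gives a growing mode.

**(c)** Choose a unit vector $k$ with $\Delta_*(k)=0$, and use the notation of the proof of Lemma 4. Apply a hyperbolic rotation of angle $\varepsilon$ to $(E_n,\sqrt\iota\,h_2)$, and adjust $E_{\tan}$ according to (3). This preserves $q^-$, so the result is an interface state. In

$$\Delta=\Delta^++mh_1^2-\mathcal E_0^2/m$$

only $\mathcal E_0$ changes. It becomes $\mathcal E_0\cosh\varepsilon+\iota^{-1/2}\mathsf j\sinh\varepsilon$.

Since $\Delta(\cdot,k)\le0$, (6) shows that $\mathsf j$ has no zero on $\bar{\mathcal I}$. Also $\mathcal E_0$ does not change sign there. Indeed, it is constant if $H\cdot k=0$, and otherwise $\mathcal E_0^2/m\ge\Delta^+>0$ on $\mathcal I$.

For $\varepsilon$ of the appropriate sign, $|\mathcal E_0|$ therefore increases strictly at every point of $\bar{\mathcal I}$. The perturbed state has $\Delta_*(k)<0$, and so $\mathfrak S<0$.

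Openness of $\{\mathfrak S>0\}$ was proved in Proposition 5. ∎

## References

[A] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989).

[ABDG] C. Amrouche, C. Bernardi, M. Dauge, V. Girault, Vector potentials in three-dimensional non-smooth domains, *Math. Methods Appl. Sci.* 21 (1998).

[BFKK] I. Bernstein, E. Frieman, M. Kruskal, R. Kulsrud, An energy principle for hydromagnetic stability problems, *Proc. Roy. Soc. London A* 244 (1958).

[C] S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary, *Front. Math. China* 2 (2007); Chinese original 1982.

[CDS] D. Catania, M. D'Abbicco, P. Secchi, Stability of the linearized MHD-Maxwell free interface problem, *Commun. Pure Appl. Anal.* 13 (2014); arXiv:1309.3980.

[FR] E. Frieman, M. Rotenberg, On hydromagnetic stability of stationary equilibria, *Rev. Mod. Phys.* 32 (1960).

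[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972. For systems, see also W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge, 2000.

[MSTT] A. Morando, P. Secchi, Y. Trakhinin, P. Trebeschi, Stability of an incompressible plasma-vacuum interface with displacement current in vacuum, arXiv:1911.02327.

[MT] N. Mandrik, Y. Trakhinin, Influence of vacuum electric field on the stability of a plasma-vacuum interface, *Commun. Math. Sci.* 12 (2014); arXiv:1305.5327.

[N] W. Newcomb, Lagrangian and Hamiltonian methods in magnetohydrodynamics, *Nuclear Fusion Suppl.*, Part 2 (1962).

[SR] X. Saint Raymond, A simple Nash–Moser implicit function theorem, *Enseign. Math.* 35 (1989).

[ST] P. Secchi, Y. Trakhinin, Well-posedness of the plasma-vacuum interface problem, *Nonlinearity* 27 (2014); arXiv:1301.5238.

[STW] P. Secchi, Y. Trakhinin, T. Wang, Stability and existence of relativistic plasma–vacuum interfaces, arXiv:2604.26864 (2026).

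[Ta] M. Taylor, *Partial Differential Equations II*, Springer.

[T05] Y. Trakhinin, Existence of compressible current-vortex sheets: variable coefficients linear analysis, *Arch. Ration. Mech. Anal.* 177 (2005).

[T12] Y. Trakhinin, Stability of relativistic plasma-vacuum interfaces, *J. Hyperbolic Differ. Equ.* 9 (2012); arXiv:1006.1089.

[T20] Y. Trakhinin, On violent instability of a plasma-vacuum interface for an incompressible plasma flow and a nonzero displacement current in vacuum, *Commun. Math. Sci.* 18 (2020); arXiv:1812.08675.
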